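\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\w}{\mathrm{w}}

\begin{document}

\title[Hyperspaces of convex compacta and tilted segments]
{Hyperspaces of convex compacta, absolute retracts and tilted segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54B20, 54C55, 46A55}
\keywords{Compact convex set, hyperspace, absolute retract, support function}

\begin{abstract}
We give a short proof of the theorem of Bazylevych, Repov\v s and
Zarichnyi that the nonempty compact convex subsets of a convex compactum
$X$ form an absolute retract exactly when $\w(X)\le\omega_1$ and $X$ is
openly generated (equivalently, $\w(X)\le\omega_1$ and $X$ is an absolute
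retract). The bound on the weight is obtained by applying a retraction to
a splice of the support functions of two slightly tilted segments.
\end{abstract}

\maketitle

\section{Introduction}

Many constructions behave well on the Tychonov and Cantor cubes of weight
$\omega_1$ and badly on larger ones. Shapiro \cite{Sha} showed that the
hyperspace of $\{0,1\}^{\omega_2}$ is not dyadic. Ditor and Haydon
\cite{DH} showed that the space of probability measures on a compactum of
weight greater than $\omega_1$ is never an absolute retract. Shchepin
\cite{S} developed a general theory of such phenomena for functors applied
to uncountable powers.

Our subject is the hyperspace $\cc(X)$ of nonempty compact convex subsets
of a compact convex set $X$ in a locally convex space. Its topology was
determined for metrizable $X$ by Nadler, Quinn and Stavrakas \cite{NQS},
and for $X=[0,1]^{\omega_1}$ by Zarichnyi and Ivanov \cite{ZI}. Bazylevych,
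Repov\v s and Zarichnyi \cite[Theorem 4.1]{BRZ} found all $X$ for which
$\cc(X)$ is an absolute retract. The difficult part of their theorem is
that such an $X$ has weight at most $\omega_1$. They reduce to weight
$\omega_2$, pass to doubly indexed inverse systems with soft square
diagrams, embed a Tychonov cube, construct in it an affinely independent
Aleksandrov supersequence, and finally exhibit a fibre without the Souslin
property. We know of no other proof in the literature.

The purpose of this note is to prove their theorem in full
(Theorem \ref{t:main}) without these steps. They are replaced by a
computation with three points and three functionals (Lemma \ref{l:tilt}).
Besides elementary topology and the Hahn--Banach and Stone--Weierstrass
theorems, we use only the Michael selection theorem, and that only for
sufficiency.

Several ingredients are borrowed. The embedding by support functions is
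H\"ormander's \cite{Ho}. Admissible sets of coordinates, and the openness
of the corresponding projections, go back to Haydon \cite{H}; see also
\cite[Section 6]{MP}. The sufficiency proof follows the plan of
\cite{BRZ}, which is the method of \cite{DH,S}, with a more direct
treatment of the hyperspace maps. The idea that the obstruction at
$\omega_2$ lies in a square of projections is Shchepin's \cite{S}. It is
applied to max-plus convex subsets of $\R^\tau$ in
\cite[Theorem 4.6]{BRZ2}, by way of a characterization of $\R^\tau$. What
we add is the tilting argument, which works directly with a retraction and
needs no product structure on $X$.

\section{Preliminaries}

A \emph{compactum} is a compact Hausdorff space, maps are continuous, and
$\w$ denotes weight. A compactum is an \emph{absolute retract} (AR) if it
is a retract of every compactum containing it.

Throughout, $X$ is a nonempty compact convex subset of a real Hausdorff
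locally convex space $E$, and $T$ is the set of continuous linear
functionals on $E$. The space $\cc(X)$ carries the Vietoris topology, whose
basic open sets are
$$\langle U_1,\dots,U_n\rangle=\{K\in\cc(X)\mid K\subset
U_1\cup\dots\cup U_n,\ K\cap U_i\ne\emptyset\text{ for all }i\},$$
with $U_i$ open in $X$. It is a compactum, and we regard $X$ as its
subspace of singletons. An affine map $p$ induces the map
$\cc(p)\colon K\mapsto p(K)$.

For $S\subset T$, put $p_S(x)=(f(x))_{f\in S}$ and let $X_S\subset\R^S$ be
the image of $X$. We view $p_S$ as a map onto $X_S$, and say that $S$
\emph{separates} $x$ and $y$ if $p_S(x)\ne p_S(y)$. The map $p_T$ is a
homeomorphism. A \emph{rational subspace} is a $\mathbb Q$-linear subspace
of $T$. We need three elementary facts.
\begin{enumerate}
\item[(A)] A continuous real function on a compact subset of $\R^T$ depends
on countably many coordinates, since it is a uniform limit of polynomials.
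\item[(B)] $\w(X)\le\omega_1$ if and only if some $S\subset T$ with
$|S|\le\omega_1$ separates all points of $X$. (For ``only if'', apply (A)
to the coordinates of an embedding $X_T\to[0,1]^{\omega_1}$.)
\item[(C)] Two maps of a compactum onto compacta which have the same fibres
differ by a homeomorphism. So if one is open, so is the other.
\end{enumerate}

The \emph{support function} of $K\in\cc(X)$ is $h_K(f)=\max f(K)$,
$f\in T$. It is a point of the product of compact intervals
$$\Pi=\prod_{f\in T}f(X)\subset\R^T.$$

\begin{lem}\label{l:supp}
The map $h\colon K\mapsto h_K$ embeds $\cc(X)$ in $\Pi$, and the sets
$h(X)$ and $h(\cc(X))$ are convex. If $S$ is a rational subspace, then
$$h_K|S=h_L|S\iff p_S(K)=p_S(L).$$
\end{lem}

\begin{proof}
The implication $\Leftarrow$ is clear. Suppose that
$v\in p_S(K)\setminus p_S(L)$. By the Hahn--Banach theorem, some finite
linear combination of the coordinates of $\R^S$ has a value at $v$ that
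exceeds its maximum on $p_S(L)$. Since $p_S(L)$ is compact, the
coefficients may be taken rational. This gives $f\in S$ with
$h_K(f)>h_L(f)$, and $\Rightarrow$ follows by symmetry.

Taking $S=T$ shows that $h$ is injective. Each function $K\mapsto\max f(K)$
is continuous, so $h$ is an embedding. Convexity follows from
$h_{(1-t)K+tL}=(1-t)h_K+th_L$.
\end{proof}

We use the \emph{Michael selection theorem} \cite{Mi} in the following
form. Let $\Phi$ assign to each point of a compactum $Z$ a nonempty closed
convex subset of a Banach space, and let $\Phi$ be lower semicontinuous,
that is, $\{z\mid\Phi(z)\cap U\ne\emptyset\}$ is open for every open $U$.
Then every continuous selection of $\Phi$ on a closed subset of $Z$ extends
to a continuous selection on $Z$.

\section{Functor $\cc$, open maps and retractions}

\begin{prop}\label{p:open}
If $p\colon X\to X'$ is an open affine surjection of compact convex sets,
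then $\cc(p)$ is an open surjection.
\end{prop}

\begin{proof}
Surjectivity follows by taking preimages. Let
$K\in\mathcal U=\langle U_1,\dots,U_n\rangle$. By local convexity, $K$ has
a convex open neighbourhood $W$ in $X$ with
$\overline W\subset U_1\cup\dots\cup U_n$. The sets $L\in\cc(X')$ which lie
in $p(W)$ and meet every $p(W\cap U_i)$ form an open neighbourhood of
$p(K)$. Each such $L$ is the image of
$\overline W\cap p^{-1}(L)\in\mathcal U$.
\end{proof}

For the rest of this section, let $Y$ be an AR with
$X\subset Y\subset\cc(X)$. By Lemma \ref{l:supp} there is a map
$$r\colon\Pi\to Y\quad\text{with}\quad r(h_K)=K\text{ for all }K\in Y.$$
Using (A), choose for each $f\in T$ a countable set $\sigma(f)\subset T$
such that $h_{r(u)}(f)$ depends only on $u|\sigma(f)$. Call a rational
subspace $S$ \emph{admissible} if $\sigma(f)\subset S$ for all $f\in S$.
The union of a nonempty chain of admissible sets is admissible. Every
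countable subset of $T$ lies in a countable admissible set: apply $\sigma$
and take rational spans alternately, $\omega$ times.

If $S$ is admissible, $K\in Y$ and $u\in\Pi$, then
\begin{equation}\label{e:key}
u|S=h_K|S\quad\Longrightarrow\quad p_S(r(u))=p_S(K).
\end{equation}
Indeed, $h_{r(u)}|S=h_{r(h_K)}|S=h_K|S$, and Lemma \ref{l:supp} applies.

\begin{lem}\label{l:open}
If $S$ is admissible, then $p_S\colon X\to X_S$ is open.
\end{lem}

\begin{proof}
Let $U$ be open in $X$ and $x\in U$. For $v\in X_S$, let $u_v\in\Pi$ equal
$v$ on $S$ and $h_{\{x\}}$ off $S$. The set $r(u_v)$ depends continuously
on $v$ and equals $\{x\}$ when $v=p_S(x)$. By \eqref{e:key}, applied to
singletons, $p_S(r(u_v))=\{v\}$. Hence $\{v\mid r(u_v)\subset U\}$ is an
open neighbourhood of $p_S(x)$ contained in $p_S(U)$.
\end{proof}

The next lemma is the heart of the proof. It comes from the following
picture in the cube $[0,1]^3$ with coordinates $a,b,c$. The segment from
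$(0,0,0)$ to $(1,1,0)$ casts horizontal shadows on the $(a,c)$-plane and
the $(b,c)$-plane. Tilt these in opposite directions, to $c=ta$ and
$c=t(1-b)$. However small $t>0$ is, a set with the tilted shadows lies in
the plane $a+b=1$, and so is far from the original segment.

\begin{lem}\label{l:tilt}
Suppose that $Y$ contains all segments $[x,y]\subset X$. Let $A$ and $B$ be
admissible, and let $A\cap B$ contain a functional $c$ that is not constant
on $X$. If both $A$ and $B$ separate points $x,y\in X$, then so does
$A\cap B$.
\end{lem}

\begin{proof}
Suppose that $f(x)=f(y)$ for all $f\in A\cap B$. Choose $z\in X$ with
$c(z)\ne c(x)$, and for $t\in[0,1]$ put
$$x_t=(1-t)x+tz,\qquad y_t=(1-t)y+tz.$$
The support functions of $[x,y_t]$ and $[y,x_t]$ agree on $A\cap B$.
Therefore the point $u_t\in\Pi$ defined by
$$u_t=h_{[x,y_t]}\ \text{ on }A,\qquad u_t=h_{[y,x_t]}\ \text{ off }A$$
agrees with $h_{[y,x_t]}$ on all of $B$. The set $K_t=r(u_t)$ depends
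continuously on $t$, and $K_0=[x,y]$.

Let $t>0$ and $k\in K_t$. By \eqref{e:key} there are $s,s'\in[0,1]$ with
$$p_A(k)=p_A\bigl((1-s)x+sy_t\bigr),\qquad
p_B(k)=p_B\bigl((1-s')y+s'x_t\bigr).$$
Reading off the common coordinate $c$, we get
$$st\,(c(z)-c(x))=c(k)-c(x)=s't\,(c(z)-c(x)),$$
so $s=s'$.

Take a functional in $A$ and a functional in $B$ that separate $x$ and $y$.
Rescaling them and adding constants, we obtain affine functions $a$ and $b$
which factor through $p_A$ and $p_B$ respectively, vanish at $x$, and equal
$1$ at $y$. Then
$$a(k)+b(k)=s\,a(y_t)+(1-s)+s\,b(x_t)=1+st\,\bigl(a(z)+b(z)-1\bigr).$$
So for all small $t>0$ the set $K_t$ misses the open set $\{a+b<1/2\}$. But
$K_0$ meets this set at $x$, contrary to the continuity of $t\mapsto K_t$.
\end{proof}

\section{Hyperspaces $\cc(X)$ that are absolute retracts}

We recall the terminology of \cite{S}. A \emph{$\sigma$-system} is an
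inverse system of metrizable compacta $Z_\lambda$ and surjections over a
directed set $\Lambda$, such that every countable chain in $\Lambda$ has a
supremum $\lambda$, and $Z_\lambda$ is the limit of the system along that
chain. In particular, countable subsets of $\Lambda$ are bounded above. A
compactum is \emph{openly generated} if it is the limit of a
$\sigma$-system with open bonding maps. The limit projections are then open
as well.

By a \emph{tower} we mean a nondecreasing sequence
$(S_\alpha)_{\alpha<\omega_1}$ of countable rational subspaces with
$S_0=\{0\}$ and $S_\alpha=\bigcup_{\beta<\alpha}S_\beta$ for limit
$\alpha$. We write $S_{\omega_1}$ for its union. The following two lemmas
are standard, and we include their proofs. The first is Shchepin's
back-and-forth argument.

\begin{lem}\label{l:tower}
If $X$ is openly generated and $\w(X)\le\omega_1$, then there is a tower
such that every $p_{S_\alpha}$ is open and $S_{\omega_1}$ separates the
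points of $X$.
\end{lem}

\begin{proof}
Let $q_\lambda\colon X\to Z_\lambda$ be the open limit projections of a
$\sigma$-system. Write $p\preceq q$ if $p$ is constant on the fibres of
$q$. Since $Z_\lambda$ embeds in $\R^\omega$, (A) gives for each $\lambda$
a countable $S$ with $q_\lambda\preceq p_S$. Conversely, for each countable
$S$ there is $\lambda$ with $p_S\preceq q_\lambda$. Indeed, by the
Stone--Weierstrass theorem each $f\in S$ is a uniform limit on $X$ of a
sequence of functions of the form $g\circ q_\mu$, and the countably many
indices $\mu$ involved have an upper bound.

By (B), some family $\{f_\alpha\mid\alpha<\omega_1\}\subset T$ separates
the points of $X$. Choose recursively a tower $(R_\alpha)$ and a
nondecreasing sequence $(\lambda_\alpha)$, taking suprema at limit stages,
so that
$$f_\alpha\in R_{\alpha+1},\qquad
q_{\lambda_\alpha}\preceq p_{R_{\alpha+1}},\qquad
p_{R_\alpha}\preceq q_{\lambda_{\alpha+1}}.$$
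For limit $\alpha$ the maps $p_{R_\alpha}$ and $q_{\lambda_\alpha}$ have
the same fibres, so $p_{R_\alpha}$ is open by (C). Put
$S_\alpha=R_{\omega\cdot\alpha}$.
\end{proof}

\begin{lem}\label{l:ar}
Let $C\subset\Pi$ be nonempty, compact and convex, and let $(S_\alpha)$ be
a tower. For $\alpha\le\omega_1$, let $\pi_\alpha\colon C\to C_\alpha$ be
the map $u\mapsto u|S_\alpha$ onto its image. If $\pi_\alpha$ is open for
all $\alpha<\omega_1$ and $\pi_{\omega_1}$ is injective, then $C$ is an AR.
\end{lem}

\begin{proof}
Let $Z$ be a compactum containing $C$. We construct maps
$g_\alpha\colon Z\to C_\alpha$, $\alpha\le\omega_1$, which extend
$\pi_\alpha$ and satisfy $g_\alpha(z)|S_\beta=g_\beta(z)$ for
$\beta<\alpha$. Then $\pi_{\omega_1}^{-1}g_{\omega_1}$ is a retraction of
$Z$ onto $C$.

The map $g_0$ is constant. At a limit stage, $g_\alpha$ is determined
coordinatewise by the earlier maps, and its values lie in $C_\alpha$ by
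compactness. Suppose that $g_\alpha$ is given, with $\alpha<\omega_1$. The
restriction map $\pi\colon C_{\alpha+1}\to C_\alpha$ is open because
$\pi_\alpha$ is. So $\Phi(z)=\pi^{-1}(g_\alpha(z))$ is lower
semicontinuous, with nonempty compact convex values, and $\pi_{\alpha+1}$
is a selection of $\Phi$ on $C$. Rescaling the countably many coordinates
embeds $C_{\alpha+1}$ affinely in $\ell^2$. The Michael selection theorem
now gives $g_{\alpha+1}$.
\end{proof}

\begin{thm}[\cite{BRZ}]\label{t:main}
For a nonempty compact convex subset $X$ of a locally convex space, the
following are equivalent:
\begin{enumerate}
\item[(i)] $\cc(X)$ is an AR;
\item[(ii)] $X$ is an AR and $\w(X)\le\omega_1$;
\item[(iii)] $X$ is openly generated and $\w(X)\le\omega_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (iii), and take the tower of Lemma \ref{l:tower}. Lemma \ref{l:ar}
applies to $C=h(X)$, since $\pi_\alpha h=p_{S_\alpha}$ on $X$. This gives
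(ii). It also applies to $C=h(\cc(X))$. Indeed, by Lemma \ref{l:supp} the
map $\pi_\alpha h$ has the same fibres as $\cc(p_{S_\alpha})$. The latter
is open for $\alpha<\omega_1$ by Proposition \ref{p:open}, and injective
for $\alpha=\omega_1$. In view of (C), this gives (i).

Assume (i) or (ii), and apply Section 3 with $Y=\cc(X)$ or $Y=X$
respectively. The spaces $X_S$, where $S$ runs over the countable
admissible sets ordered by inclusion, form a $\sigma$-system with limit
$X$. Its limit projections are open by Lemma \ref{l:open}, and hence so are
its bonding maps. Thus $X$ is openly generated.

It remains to show that (i) implies $\w(X)\le\omega_1$. Let $Y=\cc(X)$ be
an AR and suppose that $\w(X)>\omega_1$. By (B), no set of at most
$\omega_1$ functionals separates all points of $X$. Fix $c\in T$ that is
not constant on $X$. Choose recursively an increasing chain
$(A_\alpha)_{\alpha<\omega_1}$ of countable admissible sets containing $c$,
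such that $A_{\alpha+1}$ separates some pair of points that $A_\alpha$ does
not. The union $A$ of this chain is admissible and has cardinality
$\omega_1$, so it fails to separate some distinct points $x',y'\in X$. Let
$B$ be a countable admissible set that contains $c$ and separates $x'$ and
$y'$.

The countable set $A\cap B$ lies in some $A_\alpha$. Hence there are points
$x'',y''\in X$ separated by $A$ but not by $A\cap B$. For
$0<\varepsilon<1$ put
$$x=(1-\varepsilon)x'+\varepsilon x'',\qquad
y=(1-\varepsilon)y'+\varepsilon y''.$$
Since $f(x)-f(y)=\varepsilon(f(x'')-f(y''))$ for all $f\in A$, these points
are separated by $A$ but not by $A\cap B$. If $\varepsilon$ is small, they
are also separated by $B$. This contradicts Lemma \ref{l:tilt}.
\end{proof}

\section{Remarks and open problems}

The bound on the weight used only that $Y$ contains the segments. So if
$\w(X)>\omega_1$, then no closed subspace of $\cc(X)$ that contains all
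segments $[x,y]$, $x,y\in X$, is an AR.

The picture preceding Lemma \ref{l:tilt} shows that, for $I=[0,1]$, the map
$$\cc(I^3)\to\cc(I^2)\times_{\cc(I)}\cc(I^2)$$
induced by the two projections is not open. Proposition 4 of the preprint
\cite{K}, which would make it open, therefore cannot hold as stated.

Our argument needs a retraction, and says nothing about arbitrary
continuous images. It leaves unanswered the following analogue of the
question settled in \cite{Sha}.

\begin{problem}
Is $\cc(I^{\omega_2})$ a continuous image of a Tychonov cube?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BRZ} L. Bazylevych, D. Repov\v s and M. Zarichnyi,
\emph{Hyperspace of convex compacta of nonmetrizable compact convex
subspaces of locally convex spaces}, arXiv:0803.4243 (2008).

\bibitem{BRZ2} L. Bazylevych, D. Repov\v s and M. Zarichnyi,
\emph{Hyperspaces of max-plus convex subsets of powers of the real line},
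arXiv:1206.1949 (2012).

\bibitem{DH} S. Ditor and R. Haydon, \emph{On absolute retracts, $P(S)$,
and complemented subspaces of $C(D^{\omega_1})$}, Studia Math. \textbf{56}
(1976), 243--251.

\bibitem{H} R. Haydon, \emph{On a problem of Pe\l czy\'nski: Milutin
spaces, Dugundji spaces and AE(0-dim)}, Studia Math. \textbf{52} (1974),
23--31.

\bibitem{Ho} L. H\"ormander, \emph{Sur la fonction d'appui des ensembles
convexes dans un espace localement convexe}, Ark. Mat. \textbf{3} (1955),
181--186.

\bibitem{K} R. Kozhan, \emph{Open-multicommutativity of some functors
related to the functor of probability measures}, arXiv:math/0409566 (2004).

\bibitem{MP} W. Marciszewski and G. Plebanek, \emph{Extension operators and
twisted sums of $c_0$ and $C(K)$ spaces}, arXiv:1703.02139 (2017).

\bibitem{Mi} E. Michael, \emph{Continuous selections. I}, Ann. of Math. (2)
\textbf{63} (1956), 361--382.

\bibitem{NQS} S. B. Nadler, Jr., J. Quinn and N. M. Stavrakas,
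\emph{Hyperspaces of compact convex sets}, Pacific J. Math. \textbf{83}
(1979), 441--462.

\bibitem{Sha} L. B. Shapiro, \emph{The space of closed subsets of
$D^{\aleph_2}$ is not a dyadic bicompact}, Dokl. Akad. Nauk SSSR
\textbf{228} (1976), 1302--1305.

\bibitem{S} E. V. Shchepin, \emph{Functors and uncountable powers of
compacta}, Russian Math. Surveys \textbf{36}:3 (1981), 1--71.

\bibitem{ZI} M. M. Zarichnyi and S. O. Ivanov, \emph{On the hyperspace of
convex compact subsets of the Tikhonov cube}, Ukrainian Math. J.
\textbf{53} (2001), 809--813.

\end{thebibliography}

\end{document}
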